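# EXACT EXPONENTS AND A FREEZING TRANSITION IN STOCHASTIC EQUATIONS FOR SELF-ORGANIZED CRITICALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear diffusion equations with a random source have been used as continuum models of sandpiles. They contain infinitely many equally relevant couplings, and their exponents have been estimated by truncating the renormalization group. We treat all the couplings at once, rigorously. Below the upper critical dimension we obtain the exact exponents for quenched and for white noise. For quenched noise in the critical dimension $d=4$, where the estimates give $z=2$, we prove that a nonlinearity growing like $\gamma^{-1}\ln E$ has $z=2+\gamma^2/2$ for $\gamma\le2$ and $z=2\gamma$ for $\gamma\ge2$. For $\gamma<2$ we construct the scaling limit, a singular non-Gaussian random measure. For power-law nonlinearities the limit is Gaussian, with logarithmic corrections that we compute together with their constants.

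## I. INTRODUCTION

Slowly driven systems with a threshold, such as the sandpiles of Bak, Tang and Wiesenfeld [1] and of Zhang [2], develop scale-free fluctuations without being tuned. One approach to this self-organized criticality (SOC) is to replace the automaton by a Langevin equation with the same conservation law and symmetries [3].

Díaz-Guilera [4] studied the equation $\partial_tE=\Delta\phi(E)+\eta$, with $\phi$ an odd power series. He kept finitely many couplings at one loop and extrapolated in their number. For quenched noise and $d\le4$ this gave $z=2-0.32(4-d)$ and $\chi=0.18(4-d)$. For white noise and $d\le2$ it gave $z=2-0.33(2-d)$ and $\chi=0.34(2-d)$. Corral and Díaz-Guilera [5] examined the basins of the truncated flow, whose fixed points all merge with the Gaussian one at $d=4$.

Later renormalization group studies of related equations found continuous families of fixed points [6,7]. For white noise, Bernard, Fedorenko, Le Doussal and Rosso [8] argued that the growth of $\phi$ at infinity selects the fixed point, and conjectured exact exponents. Rigorous work has dealt with well-posedness and long-time behavior [9], and with the derivation of such an equation from a weakly driven one-dimensional automaton [10]. The Gaussian field $(-\Delta)^{-1}\eta$, which is central below, also governs the divisible sandpile [11].

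In this paper we prove four results. Theorem 1 gives the exact exponents of both models below their critical dimensions, including the values conjectured in [8]. The other three concern quenched noise in $d=4$ and, to our knowledge, have not been predicted before. Theorem 2 shows that $z$ varies continuously for logarithmic $\phi$, with a transition that the one-loop flow misses. Theorem 3 gives the Gaussian limit and its logarithmic corrections for faster growth. Theorem 4 constructs a line of non-Gaussian scaling limits.

Our tools are the classical contraction properties of nonlinear diffusion and convex duality [12,13], together with Kahane's multiplicative chaos [14] and its truncation at thick points (see [15]). Several features have precedents in other problems. A dynamical exponent freezes for a particle in a log-correlated potential [16]. Logarithmic diffusion is tied to chaos measures in the stochastic Ricci flow [17]. The threshold $\gamma=2$ appears in the construction of Liouville Brownian motion in higher dimensions [18].

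## II. STOCHASTIC DIFFERENTIAL EQUATIONS

We work on $\mathbb Z^d$, with the nearest-neighbor Laplacian $\Delta$:
$$\partial_tE=\Delta\phi(E)+\eta,\qquad E(x,0)=0.\tag{1}$$
Reference [4] takes $\phi(E)=DE+\sum_n\lambda_{2n+1}E^{2n+1}$. The noise is centered Gaussian, and either quenched or white:
$$\langle\eta(x,t)\eta(x',t')\rangle=\Gamma\delta_{xx'},\tag{2a}$$
$$\langle\eta(x,t)\eta(x',t')\rangle=\Gamma\delta_{xx'}\delta(t-t').\tag{2b}$$
We choose the unit of energy so that $\Gamma=8\pi^2$, and write $u=\phi(E)$ and $W=\int_0^t\eta$.

Throughout, $\phi$ is continuous, odd, nondecreasing and unbounded, with $|\phi(s)|\le Ce^{C|s|}$. Its inverse $\psi$ is the odd function with $\psi(v)=\min\{s\ge0:\phi(s)=v\}$ for $v\ge0$. The primitives $\Phi,\Psi$ of $\phi,\psi$ that vanish at zero satisfy $\Phi(s)+\Psi(v)\ge sv$, with equality when $v=\phi(s)$.

All fields are stationary, meaning translation-covariant functions of the noise. We write $\|X\|_1=\langle|X|\rangle$ and $\|X\|^2=\langle X^2\rangle$. If $\mu_X$ is the spectral measure of $\langle X(0)X(x)\rangle$ and $\omega(q)=2\sum_i(1-\cos q_i)$, then
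$$\|\nabla X\|^2=\int\omega\,d\mu_X,\qquad \|X\|_{-1}^2:=\int\omega^{-1}d\mu_X,\qquad|\langle XY\rangle|\le\|X\|_{-1}\|\nabla Y\|.$$
The kernel of $P_s=e^{s\Delta}$ obeys the standard bounds
$$p_s(0)\asymp(1+s)^{-d/2},\qquad p_s(x)\le C(1+s+|x|^2)^{-d/2},\qquad\sum_x|\Delta p_s(x)|\le C/s.$$

*Contraction.* If $E$ and $E'$ solve the equation with sources differing by $g$, then
$$\|E(t)-E'(t)\|_1\le\|E(s)-E'(s)\|_1+\int_s^t\|g\|_1.\tag{3}$$
Indeed, $w=\phi(E)-\phi(E')$ satisfies $\operatorname{sgn}(E-E')\,\Delta w\le\Delta|w|$, and the right side has mean zero.

*Existence.* Take odd nondecreasing Lipschitz functions $\phi_n\to\phi$ locally uniformly, with $|\phi_n|\le|\phi|$. Picard iteration gives solutions $E_n$. Since $\langle E_n^{2k-1}\Delta\phi_n(E_n)\rangle\le0$, the chain rule, or Itô's formula for (2b), gives $\langle E_n^{2k}\rangle\le\langle W^{2k}\rangle$. The $E_n$ therefore have uniform Gaussian tails on bounded time intervals. Hence $\|\phi_n(E_n)-\phi(E_n)\|_1\to0$, and (3) shows that $E_n$ converges. The limit solves (1), and $E$ and $u$ have all moments. By (3) it is the only stationary solution with integrable $u$.

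*Comparison with a linear equation.* Let $\partial_tZ=D\Delta Z+\eta$ with $Z(0)=0$, for any $D>0$, and set $Y=\int_0^t(u-DZ)$. Then $E-Z=\Delta Y$, so
$$\tfrac12\|\nabla Y(t)\|^2+\int_0^t\langle(E-Z)(u-DZ)\rangle=0.\tag{4}$$

*Comparison with a static field.* For quenched noise, let $V$ be a square-integrable field and put $g_V=\eta+\Delta V$. Since $\psi(V)$ is a static solution with source $\eta-g_V$, (3) gives
$$\|E(t)\|_1\le2\|\psi(V)\|_1+t\|g_V\|_1.\tag{5}$$
Now take the squared norm $\|\cdot\|_{-1}^2$ of $g_V=\partial_tE-\Delta(u-V)$. The cross term is $2\frac{d}{dt}\langle\Phi(E)-EV\rangle$, and $\Phi(E)-EV\ge-\Psi(V)$. Therefore
$$\int_0^t\big(\|\partial_sE\|_{-1}^2+\|\nabla(u-V)\|^2\big)ds\le2\langle\Psi(V)\rangle+t\|g_V\|_{-1}^2.\tag{6}$$

## III. CRITICAL EXPONENTS AND SCALING LIMITS

As in [4], $z$ and $\chi$ are the scaling dimensions of time and energy. We measure them by
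$$\xi(t)=t^{1/z+o(1)},\qquad\langle|E(t)|\rangle=t^{\chi/z+o(1)}\qquad(t\to\infty).\tag{7}$$
Here $\xi$ is the distance over which the injected energy has been redistributed. We define it separately for $d<4$ and $d=4$. For the linear equation, both definitions give $\xi\asymp\sqrt{Dt}$.

### A. Below the upper critical dimension

Put $h=1$ for (2a) and $h=1/2$ for (2b), and let $d<4h$. We define $\xi$ as the smallest scale on which the averaged energy is comparable with the averaged input:
$$\xi(t)=\inf\{r\ge1:\ \|P_{r^2}E(t)\|_1\ge\tfrac12\|P_{r^2}W(t)\|_1\}.$$
Suppose that $\ln\phi(s)/\ln s\to m\in(0,\infty]$. To a length $L$ associate the scales $T=L^z$ for time, $A=L^\chi$ for $E$, and $B=AL^2/T$ for $u$, where
$$\chi=\frac{2h-d/2}{1+h(m-1)},\qquad z=\frac{\chi+d/2}{h}.$$
Then $A=T^hL^{-d/2}=B^{1/m}$, and $B$ is a positive power of $L$. We show that these values satisfy (7).

For $b\ge0$, monotonicity gives
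$$b|u|\le Eu+b\phi(b),\qquad b|E|\le Eu+b\psi(b).\tag{8}$$
Take $D=L^2/T$ in (4). It follows that $\int_0^T\langle Eu\rangle\le\int_0^T\langle|Zu|+D|ZE|\rangle$. Using (8) with $b=4|Z|$ and $b=4D|Z|$ respectively,
$$\tfrac12\int_0^T\langle Eu\rangle\le\int_0^T\big\langle|Z|\phi(4|Z|)+D|Z|\psi(4D|Z|)\big\rangle\le TAB\,L^{o(1)}.$$
The last step holds because $Z$ is Gaussian, and the bound on $p_s(0)$ gives $\|Z(t)\|\le CA$ for $t\le T$ when $d<4h$. For $m=\infty$ we have $A=1$, and we use the exponential bound on $\phi$.

Applying (8) with $b=A$ and $b=B$ now gives
$$\int_0^T\|u\|_1\le TB\,L^{o(1)},\qquad\int_0^T\|E\|_1\le TA\,L^{o(1)}.$$
Compare $E$, by (3), with the solution started from zero at time $s$. This gives $\|E(T)\|_1\le\|E(s)\|_1+\|E(T-s)\|_1$. Averaging over $s$ yields $\|E(T)\|_1\le AL^{o(1)}$.

Since $E-W=\Delta\int_0^Tu$, at time $T$ we have, for all $r\ge1$,
$$\|P_{r^2}W\|_1\asymp A(L/r)^{d/2},\qquad\|P_{r^2}E\|_1\le AL^{o(1)},\qquad\|P_{r^2}(E-W)\|_1\le A(L/r)^2L^{o(1)}.$$
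Fix $\delta>0$ and let $L$ be large. The condition defining $\xi$ fails for $r\le L^{1-\delta}$. It holds at $r=L^{1+\delta}$, because $d/2<2$. At that radius we also get $\|E\|_1\ge\|P_{r^2}E\|_1\ge cAL^{-\delta d/2}$. We have proved the following.

**Theorem 1.** *Let $\ln\phi(s)/\ln s\to m\in(0,\infty]$. Then (7) holds with*
$$z=2-\frac{m-1}{2m}(4-d),\qquad\chi=\frac{4-d}{2m}\qquad\text{for quenched noise and }d=1,2,3,$$
$$z=\frac{m+3}{m+1},\qquad\chi=\frac1{m+1}\qquad\text{for white noise and }d=1.$$
*For $m=\infty$ the formulas are read as limits.*

### B. Momentum shells in four dimensions

From now on $d=4$ and the noise is quenched. Let $G$ be the part of $(-\Delta)^{-1}\eta$ with $\omega(q)>L^{-2}$. Then $g=\eta+\Delta G$ is the part of $\eta$ with $\omega(q)\le L^{-2}$, and
$$\sigma^2:=\|G\|^2=\ln L+\text{const}+o(1),\qquad\|g\|\le CL^{-2},\qquad\|g\|_{-1}\le CL^{-1}.\tag{9}$$
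Let $G_n$ be the part of $G$ with $L^2\omega\le4^n$. The shells $G_{n+1}-G_n$ are independent fields, and $\|G_n\|^2\le n\ln2+C$. For $|\alpha|<2$ put
$$M=e^{\alpha G-\alpha^2\sigma^2/2},\qquad M_n=e^{\alpha G_n-\alpha^2\|G_n\|^2/2},\qquad M_0=1.$$
We claim that for every field $f$ with $|f|\le1$, every $n\ge0$ and every $b\ge1$,
$$|\langle(M-M_n)f\rangle|\le C2^{-cn}\big(b^{-c}+bL\|\nabla f\|\big),\tag{10}$$
where $c,C>0$ depend only on $\alpha$.

To prove this, write $M_{n+1}-M_n=M_n(Q-1)$, where $Q$ is the normalized exponential of the next shell. Choose $\theta>0$ and $\nu$ with $(1+\theta)\alpha^2/2<\nu<2$, and let $H=b^22^{\nu n}$. Split $M_n=M'+M''$, with $M'=M_n1_{\{M_n\le H\}}$. Then
$$\|M''(Q-1)\|_1\le2H^{-\theta}\langle M_n^{1+\theta}\rangle\le Cb^{-2\theta}2^{-n\theta[\nu-(1+\theta)\alpha^2/2]}.$$

Put $r=2^{-n}L$. The shell has spectral density at most $Cr^4$ and variance at most $C$. Expanding the exponential of its covariance shows that the same is true of $Q-1$. By independence, the spectral measure of $M'(Q-1)$ is the convolution of that of $Q-1$ with a measure of mass $\|M'\|^2\le H$. It therefore has density at most $CHr^4$ and mass at most $CH$. Separating $\omega\le r^{-2}$ from $\omega>r^{-2}$ gives
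$$\|M'(Q-1)\|_{-1}\le Cr\sqrt H=CbL\,2^{-n(1-\nu/2)}.$$
Summing both bounds over the shells beyond $n$ proves (10).

### C. Logarithmic nonlinearities and freezing

The field $\partial_tE$ is the part of the source that diffusion has not yet balanced. In $d=4$ we set
$$\xi(t)=1/\|\partial_tE(t)\|_{-1}.$$
For the linear equation this is asymptotic to $\sqrt{4Dt}$. In general $\xi$ is nondecreasing, because
$$\tfrac12\tfrac{d}{dt}\|E(t+s)-E(t)\|_{-1}^2=-\big\langle[E(t+s)-E(t)][u(t+s)-u(t)]\big\rangle\le0.$$
Suppose that $\phi(s)\sim\gamma^{-1}\ln s$, so that $\ln\psi(v)\sim\gamma v$. Put
$$\chi=\max_{0\le\alpha\le2}(\alpha\gamma-\alpha^2/2),\qquad z=\chi+2.$$

*Upper bound on the energy.* Let $t=L^z$, and let $V$ be $G$ truncated at $\pm2\ln L$. The Gaussian tail bound gives $\|V-G\|_1+\|V-G\|^2\le L^{-2+o(1)}$. The lattice operators $\nabla$ and $\Delta$ are bounded, so (9) yields
$$\|g_V\|_1+\|g_V\|_{-1}^2\le L^{-2+o(1)}.$$
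With $\alpha=\min(\gamma,2)$ we have $\langle e^{\gamma|V|}\rangle\le L^{2(\gamma-\alpha)}\langle e^{\alpha|G|}\rangle\le CL^\chi$. Thus $\|\psi(V)\|_1+\langle\Psi(V)\rangle\le L^{\chi+o(1)}$. Inequalities (5) and (6), with the monotonicity of $\xi$, give
$$\|E(t)\|_1\le t^{\chi/z+o(1)},\qquad\xi(t)\ge t^{1/z-o(1)}.\tag{11}$$

*Lower bound on the energy.* Now take $L=\xi(t)$, which tends to infinity, and put $w=u(t)-G$. Since $\Delta w=\partial_tE-g$, we have $L\|\nabla w\|\le C$. Since $w$ is odd in the noise, $\Pr(w\ge0)\ge1/2$.

Fix $0<\alpha<2$ and apply (10) with $n=0$ to $f=\min\{1,(1+w/k)_+\}$. Choosing first $b$ and then $k$ large, independently of $t$, we obtain
$$\langle M1_{\{w>-k\}}\rangle\ge\tfrac12-C(b^{-c}+b/k)\ge\tfrac14.$$
Under the probability with density $M$, the variable $G$ is Gaussian with mean $\alpha\sigma^2$ and variance $\sigma^2$. By Chebyshev's inequality, the event
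$$\{w>-k,\ |G-\alpha\sigma^2|\le3\sigma\}$$
has weighted probability at least $1/8$. On this event $M\le L^{\alpha^2/2+o(1)}$, so its ordinary probability is at least $L^{-\alpha^2/2-o(1)}$. On the same event $E\ge\psi(\alpha\sigma^2-3\sigma-k)=L^{\alpha\gamma+o(1)}$. Optimizing over $\alpha$ gives
$$\|E(t)\|_1\ge\xi(t)^{\chi-o(1)}.$$
Because $\chi>0$, this shows that both bounds in (11) are sharp.

**Theorem 2.** *Let $d=4$, let the noise be quenched, and let $\phi(s)\sim\gamma^{-1}\ln s$ with $0<\gamma<\infty$. Then (7) holds with $\chi=z-2$ and*
$$z=\begin{cases}2+\gamma^2/2,&\gamma\le2,\\ 2\gamma,&\gamma\ge2.\end{cases}$$

### D. Gaussian limits and logarithmic corrections

Suppose instead that $\psi(2v)\le C\psi(v)$ for $v\ge1$. This covers all power laws, as well as $\phi=\sinh$. Define
$$\kappa=\langle G\psi(G)\rangle/\sigma^2,\qquad T=\kappa L^2.\tag{12}$$
The doubling condition gives $\kappa\sigma\asymp\psi(\sigma)\asymp\|\psi(G)\|$.

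Fix $K\ge1$, on which constants may depend. Use (4) with $D=1/\kappa$ for $t\le KT$, and write
$$\tau=t/\kappa,\qquad v=Z/\kappa=\int_0^\tau P_s\eta\,ds,\qquad R=\psi(v)-\kappa v.$$
Then
$$\tfrac12\|\nabla Y(t)\|^2+\int_0^t\langle(E-\psi(v))(u-v)\rangle\le\int_0^t\|R\|_{-1}\|\nabla(u-v)\|,\tag{13}$$
and both terms on the left are nonnegative. We estimate the two factors on the right.

The covariance $c_\tau(x)=\Gamma\int_0^\tau\!\int_0^\tau p_{s+s'}(x)\,ds\,ds'$ of $v$ satisfies
$$0\le c_\tau(x)\le C\ln\Big(1+\frac{2\tau}{1+|x|^2}\Big),\qquad\sum_xc_\tau(x)=\Gamma\tau^2.$$
Also $c_\tau(0)=\frac12\ln\tau+O(1)$ for $\tau\ge1$, and $c_\tau(0)\asymp\tau^2$ for $\tau\le1$. The kernel of $(-\Delta)^{-1}$ is at most $C(1+|x|)^{-2}$. Splitting the sum at $|x|=\sqrt\tau$ gives
$$\sum_x(1+|x|)^{-2}c_\tau(x)^i\le C\tau\qquad(i=1,3).\tag{14}$$

Expand $R$ in Hermite polynomials of $v$. Only odd orders occur, and the term of order $i$ has correlation function $[c_\tau(x)/c_\tau(0)]^i$. For $\tau\le L$ this already gives $\|R\|_{-1}^2\le C(1+\tau)\|R\|^2\le C\kappa^2\sigma^2L$.

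For $L\le\tau\le KL^2$ we have $c_\tau(0)\asymp\sigma^2$. By (14), the orders $i\ge3$ contribute at most $C\kappa^2\tau/\sigma^4$ to $\|R\|_{-1}^2$. The first-order term is $(\kappa_\tau-\kappa)v$, with $\kappa_\tau=\langle v\psi(v)\rangle/c_\tau(0)$. Differentiating the Gaussian density shows that this coefficient has derivative $O(\kappa/\sigma^2)$ with respect to the variance. Hence
$$|\kappa_\tau-\kappa|\le C\kappa\sigma^{-2}\big(1+|\ln(\tau/L^2)|\big).$$
Using (14) once more, we conclude that $\|R\|_{-1}\le C\kappa L/\sigma^2$ for all $t\le KT$.

For the second factor, (6) with $V=G$ gives $\int_0^{KT}\|\nabla(u-G)\|^2\le C\kappa\sigma^2$. The Fourier multiplier of $v$ is $(1-e^{-\tau\omega})/\omega$, so
$$\|\nabla(v-G)\|^2\le\frac{C}{1+\tau},\qquad\text{and}\qquad\|v-G\|\le C\ \text{ for }T/2\le t\le T.$$
Thus $\int_0^{KT}\|\nabla(u-v)\|^2\le C\kappa\sigma^2$. The Cauchy–Schwarz inequality in (13) yields
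$$\sup_{t\le KT}\|\nabla Y\|^2+\int_0^{KT}\langle(E-\psi(v))(u-v)\rangle\le C\kappa^2L^2/\sigma.\tag{15}$$

For smooth compactly supported $\rho$, write $X[\rho]=L^{-4}\sum_x\rho(x/L)X(x)$. Since $E-Z=\Delta Y$, summation by parts and (15) give $\|(E-Z)[\rho]\|\le C\kappa\sigma^{-1/2}$.

We can also control a single site. Let $T/2\le t\le T$, $b=\sqrt\sigma$ and $\Theta=\psi(v+b)-\psi(v-b)$. Shifting the Gaussian density gives $\langle\Theta\rangle\le C\psi(\sigma)b/\sigma$. Distinguishing $|u-v|<b$ from $|u-v|\ge b$,
$$|E-\psi(v)|\le\Theta+b^{-1}(E-\psi(v))(u-v).$$
Moreover $|\psi(v)-\psi(G)|\le\Theta$ unless $|v-G|>b$, an event of probability at most $C/\sigma$. By (15) and Cauchy–Schwarz, some $t\in[T/2,T]$ has $\|E(t)-\psi(G)\|_1\le C\psi(\sigma)\sigma^{-1/2}$. Inequality (3) carries this bound to time $T$ at a cost $T\|g\|\le C\kappa$, which is of smaller order.

**Theorem 3.** *Let $d=4$, let the noise be quenched, and let $\psi(2v)\le C\psi(v)$ for $v\ge1$. With $\kappa,T$ as in (12) and $D=1/\kappa$, for large $L$,*
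$$\sup_{t\le KT}\frac{\|(E-Z)(t)[\rho]\|}{\kappa}+\frac{\|E(T)-\psi(G)\|_1}{\psi(\sigma)}\le\frac{C}{(\ln L)^{1/4}}.$$
*In particular, the fields $\kappa^{-1}E(Lx,Tt)$, tested in $x$ at finitely many times, converge in law to the solution of the continuum linear equation with unit diffusivity.*

For example, let $\phi(s)\sim\lambda s^m$ and let $N$ be a standard Gaussian variable. At time $t=T$ we have $\sigma^2\sim\frac12\ln t$. Hence
$$\frac{E(x,t)}{(\ln t/2\lambda^2)^{1/2m}}\ \longrightarrow\ |N|^{1/m}\operatorname{sgn}N\quad\text{in law},$$
and the effective diffusivity is
$$\frac1\kappa\sim\frac{\lambda^{1/m}}{\langle|N|^{1+1/m}\rangle}\Big(\frac{\ln t}{2}\Big)^{(m-1)/2m}.$$

### E. Non-Gaussian limits

Finally let $\psi(v)\sim ae^{\gamma v}$ as $v\to\infty$, with $0<\gamma<2$. An example is $\phi=\gamma^{-1}\operatorname{arcsinh}$. Put $A=ae^{\gamma^2\sigma^2/2}$ and $T=AL^2$. By (9), $A\sim\text{const}\cdot L^{\gamma^2/2}$.

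*Coupling.* Take one white noise of intensity $\Gamma$ on $\mathbb R^4$, and let $\eta_L$ be its part with wave vectors in $[-\pi L,\pi L]^4$. Then $L^{-2}\eta_L(x/L)$, $x\in\mathbb Z^4$, has the law (2a). All lattice fields thereby become stationary fields on $\mathbb R^4$, and $\nabla_L=L\nabla$ is a difference quotient of step $1/L$. The proof of (10) applies to any field $f$ on this larger probability space. Let $\mathcal T$ be the class of fields that are bounded and have bounded spatial derivatives of every order.

Write $M^\pm,M_n^\pm$ for the exponentials with $\alpha=\pm\gamma$. For fixed $n$, $G_n$ converges in mean square as $L\to\infty$, so $M_n^\pm$ converges in mean to its continuum version $\mathcal M_n^\pm$. These form positive martingales in $n$, whose limits as random measures are the chaos measures $\mathcal M^\pm$. Passing to the limit in (10) gives
$$|\langle(\mathcal M^\pm_{n'}-\mathcal M_n^\pm)f\rangle|\le C2^{-cn}(\sup|f|+\|\nabla f\|),\qquad n'\ge n,\ f\in\mathcal T.\tag{16}$$
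Taking for $f$ mollified bounded fields shows that smooth averages of $\mathcal M_n^\pm$ converge in mean. Hence (16) also holds with $\mathcal M^\pm$ in place of $\mathcal M^\pm_{n'}$. For measures, brackets denote the expectation per unit volume.

Define
$$S_L(v)=\langle\Psi(G+v)\rangle/A,\qquad S(v)=\gamma^{-1}\langle\mathcal M^+e^{\gamma v}+\mathcal M^-e^{-\gamma v}\rangle.$$
Since $\Psi(y)\sim(2a/\gamma)\cosh\gamma y$ at infinity and $A\to\infty$, we have, uniformly in $v$,
$$S_L(v)=(1+o(1))\,\gamma^{-1}\langle M^+e^{\gamma v}+M^-e^{-\gamma v}\rangle+o(1).\tag{17}$$
By (10) and (16), $S_L(v)\to S(v)$ for $v\in\mathcal T$.

*Gradient flow.* The currents $j_L=L\nabla(-\Delta)^{-1}g$ converge in mean square to the continuum field $j=\nabla(-\Delta)^{-1}\eta_<$, where $\eta_<$ is the part of the white noise with $|q|\le1$. Put $w=u-G$ and
$$J_L(t)=\int_0^t[\nabla_Lw(Ts)-j_L]\,ds,\qquad\text{so that}\quad\operatorname{div}_LJ_L(t)=E(Tt)/A.$$
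On the Hilbert space of square-integrable vector fields define
$$F_L(X)=\sup_v\{\langle X\cdot(j_L-\nabla_Lv)\rangle-S_L(v)\},\qquad F(X)=\sup_{v\in\mathcal T}\{\langle X\cdot(j-\nabla v)\rangle-S(v)\}.$$
The first supremum is over all square-integrable $v$. These functionals are convex, lower semicontinuous, nonpositive at zero, and bounded below by $-C(1+\|X\|)$.

For $X=J_L(t)$ the first supremum is attained at $v=w(Tt)$, because $G+w=\phi(E)$. Therefore $\dot J_L\in-\partial F_L(J_L)$. Let $J$ be the unique solution [12] of
$$\dot J\in-\partial F(J),\qquad J(0)=0,\qquad\text{and put}\quad\mathcal E=\operatorname{div}J.\tag{18}$$
This is the meaning we give to the formal system
$$\partial_t\mathcal E=\Delta w+\eta_<,\qquad\mathcal E=e^{\gamma w}\mathcal M^+-e^{-\gamma w}\mathcal M^-.$$

*Two lower bounds.* Following the method of Mosco convergence [13], we show that whenever $X_L\to X$ weakly,
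$$F(X)\le\liminf F_L(X_L),\qquad F^*(X)\le\liminf F_L^*(X_L),\tag{19}$$
where the star denotes the Legendre transform. The first bound follows by fixing $v\in\mathcal T$ in the supremum.

For the second, note that $F_L^*$ is the lower semicontinuous hull of $X\mapsto\inf\{S_L(v):X=j_L-\nabla_Lv\}$, and similarly for $F^*$. We may thus assume that $X_L=j_L-\nabla_Lv_L$ and $S_L(v_L)\to s<\infty$, and must show that $F^*(X)\le s$.

Apply (10) with $n=0$, $b=\sqrt k$ and $f=\min\{1,(\pm2v_L/k-1)_+\}$. Together with (17), this gives
$$\Pr(|v_L|>k)\le C(e^{-\gamma k/2}+k^{-c}),\tag{20}$$
where $C$ depends only on $\gamma$ and on bounds for $S_L(v_L)$ and $\|\nabla_Lv_L\|$.

Let $v_L^k$ be $v_L$ truncated at $\pm k$. By (17), $\limsup S_L(v_L^k)\le s+2\gamma^{-1}e^{-\gamma k}$. Along a subsequence, for every integer $k$, $v_L^k\to v^k$ and $\nabla_Lv_L^k\to\nabla v^k$ weakly. The gradients are bounded in mean square, and (20) makes $\|\nabla_L(v_L-v_L^k)\|_1$ uniformly small for large $k$. Hence $j-\nabla v^k\to X$ weakly as $k\to\infty$.

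Let $S^n$ denote $S$ with $\mathcal M_n^\pm$ in place of $\mathcal M^\pm$. On fields bounded by $k$ it is convex and continuous, hence weakly lower semicontinuous. By (10) and (17),
$$S^n(v^k)\le s+2\gamma^{-1}e^{-\gamma k}+C_k2^{-cn}.$$
Spatial mollifications of $v^k$ belong to $\mathcal T$. Applying (16) to them and removing the mollifier gives
$$F^*(j-\nabla v^k)\le S^n(v^k)+C_k2^{-cn}.$$
Letting $n\to\infty$ and then $k\to\infty$ proves (19).

*Convergence.* Fix a vector field $I$ and $\varepsilon>0$. Let $X_L=(1+\varepsilon\partial F_L)^{-1}I$, the minimizer of $F_L+\|\cdot-I\|^2/2\varepsilon$. These minimizers are bounded, and
$$F_L(X_L)+F_L^*\big((I-X_L)/\varepsilon\big)=\langle X_L\cdot(I-X_L)\rangle/\varepsilon.$$
Along any subsequence with weak limit $X$, (19) bounds $F(X)+F^*((I-X)/\varepsilon)$ above by $(\langle X\cdot I\rangle-\limsup\|X_L\|^2)/\varepsilon$. Fenchel's inequality bounds it below by $(\langle X\cdot I\rangle-\|X\|^2)/\varepsilon$. Equality must hold, so $X=(1+\varepsilon\partial F)^{-1}I$ and the convergence is strong.

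For maximal monotone operators on a Hilbert space, strong convergence of all resolvents implies locally uniform convergence of the flows from a common point of the closures of their domains ([12], Theorem 3.16). Thus $J_L\to J$. Summation by parts gives $E(Tt)[\rho]/A\to\mathcal E(t)(\rho)$ in mean square.

*The limit is not zero.* The field $J(t)$ is curl-free and has mean zero, so $\mathcal E(t)=0$ would imply $J(t)=0$. Since $F(J(t))=F(0)-\int_0^t\|\dot J\|^2$, for $t>0$ the flow would then be at rest. This gives $0\in\partial F(0)$, and so $F^*(0)<\infty$. There would be fields $v_i\in\mathcal T$ with $\nabla v_i\to j$ and $S(v_i)$ bounded. By (20), applied to each $v_i$ with $L$ large, the increments $v_i(x)-v_i(0)$ would be tight uniformly in $i$ and $x$. But they converge to Gaussian variables of variance proportional to
$$\int_{|q|\le1}|e^{iq\cdot x}-1|^2|q|^{-4}\,d^4q,$$
which diverges as $|x|\to\infty$. This is a contradiction.

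*The limit is singular.* From $F(J(t))\le0$ we obtain $\langle\mathcal E(t)v\rangle\le C+S(v)$ for all $v\in\mathcal T$. Taking $|v|\le1$ shows that the mollifications of $\mathcal E(t)$ are bounded in mean, so $\mathcal E(t)$ is a signed measure. Replace $v$ by $k\zeta v$, with $\zeta\in\mathcal T$ and $0\le\zeta\le1$, and take the supremum over $|v|\le1$:
$$k\langle|\mathcal E(t)|\zeta\rangle\le C+Ce^{\gamma k}\langle(\mathcal M^++\mathcal M^-)\zeta\rangle.$$
Let $\zeta_n$ be a sufficiently fine mollification of the indicator of $\{\mathcal M_n^++\mathcal M_n^-\le1/n\}$. Then $\langle\zeta_n\rangle\to1$, and the martingale property gives $\langle\mathcal M^\pm\zeta_n\rangle=\langle\mathcal M_n^\pm\zeta_n\rangle\le2/n$. Since $k$ is arbitrary, $\langle|\mathcal E(t)|\zeta_n\rangle\to0$. Thus $\mathcal E(t)$ has no absolutely continuous part.

If $\mathcal E(t)$ were Gaussian, its mollifications would also be bounded in mean square, and it would be a function. A nonzero singular measure is not a function.

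**Theorem 4.** *Let $d=4$, let the noise be quenched, and let $\psi(v)\sim ae^{\gamma v}$ with $0<\gamma<2$. In the coupling above, $E(Tt)[\rho]/A\to\mathcal E(t)(\rho)$ in mean square for every $t$ and $\rho$, with $\mathcal E$ given by (18). The limit depends on $\phi$ only through $\gamma$. For each $t>0$ it is a nonzero, singular, non-Gaussian random measure.*

Since $A$ and $T$ are asymptotic to multiples of powers of $L$, the limit is self-similar, with $\chi=\gamma^2/2$ and $z=2+\gamma^2/2$.

## IV. RELATION WITH SELF-ORGANIZED CRITICALITY

The four-dimensional results have a simple renormalization group interpretation, which the proofs do not use. The averaged inverse nonlinearity $\psi_L(y)=\langle\psi(y+G)\rangle$ solves the heat equation in $\sigma^2$. Its inverse therefore obeys
$$\frac{\partial\phi_L}{\partial\sigma^2}=\frac{\phi_L''}{2\phi_L'^2}.$$
The first two Taylor coefficients evolve at the rates $3\lambda_3/D^2$ and $10\lambda_5/D^2-18\lambda_3^2/D^3$. For $\lambda_5=0$ these agree with the one-loop recursions of [4,5]. Theorem 3 shows that the diffusivity $1/\psi_L'(0)=1/\kappa$ given by this flow is asymptotically exact.

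The function $\psi=\sinh\gamma y$ is reproduced by the flow up to the factor $e^{\gamma^2\sigma^2/2}$. These fixed points have $\lambda_3<0$, the side on which the truncated flow of [5] runs away, and Theorem 4 realizes them for $\gamma<2$. The flow would give $z=2+\gamma^2/2$ for every $\gamma$, which Theorem 2 shows to be false for $\gamma>2$. There the average of $|\psi(G)|$ is dominated by sites of density below $L^{-2}$. A diffusing grain typically misses such sites while crossing a distance $L$.

Below four dimensions, the estimates of [4] lie close to the exact values for $m=3$ with quenched noise and for $m=2$ with white noise. The cubic case gives Zhang's exponent $z=(d+2)/3$ [2]. Conservation and parity do not select this value, however. For quenched noise:

- Infinitely many positive couplings, as in $\phi=\sinh$, give $z=d/2$.
- A smoothed threshold added to linear diffusion, $\phi(E)=DE+\tanh\beta E$, gives $z=2$.
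- A smoothed threshold alone gives a bounded $\phi$. Then $|E-t\eta|\le4dt\sup|\phi|$, so $\langle|E|\rangle$ grows linearly in time.

Our statements concern the Langevin equations, not the automata with their separation of time scales. We have not treated higher moments of $E$, nor the scaling limit in the frozen phase $\gamma\ge2$.

In summary, the exponents of these equations are fixed by the growth of the nonlinearity and can be computed exactly. For quenched noise the upper critical dimension supports three regimes: a Gaussian one with logarithmic corrections, a line of non-Gaussian fixed points, and a frozen phase.
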